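\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}[1]{\langle #1\rangle}

\title[]{Existence and approximation power of geometrically continuous splines on manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study regular $G^r$ tensor product splines on unstructured cubical meshes of any dimension. We prove that a closed mesh carries an ample space of such splines if and only if it is a smooth cubulation of a manifold, and that degree $r+1$ in each variable is then enough. This covers every closed hexahedral mesh and every closed smooth manifold. For $1\le s\le r$, we show that $G^r$ splines of degree $s(r+1)$ approximate any smoothly meshed submanifold of $\RR^N$ in the $C^s$ sense, keeping the given patch layout. The degree does not depend on the dimension, the topology or the valences, and for $s=1$ it is the least possible. We also show that regular splines of degree $k$ and smoothness $G^{k-1}$ reach the approximation order $k+1$ on every such mesh.
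\end{abstract}

\maketitle

\section{Introduction}

Tensor product B-splines achieve smoothness $C^r$ in degree $r+1$, in any number of variables. Their domain is a box, so a shape with nontrivial topology has to be assembled from several patches. Matching derivatives through affine changes of coordinates is possible only on manifolds with an affine structure \cite{GHQ}. Geometric continuity \cite{DeRose,Hahn} removes this restriction by allowing nonlinear transition maps. It is then no longer clear that there are enough splines, since a nonlinear transition map does not preserve polynomials of a given degree.

For surfaces, this existence problem is well understood. Mourrain, Vidunas and Villamizar \cite{MVV} call a space of $G^1$ splines \emph{ample} if it realizes all values and differentials at every point. They characterize the rational gluing data that give ample spaces, construct such data on general meshes, and compute dimensions and bases. Recent constructions for mixed meshes can be found in \cite{GKKTV}. For higher smoothness, Prautzsch \cite{Prautzsch}, and Reif \cite{Reif} with singular parametrizations, fill the neighborhood of an extraordinary vertex by composing a polynomial of degree $s$ with a planar spline. This gives $G^r$ surfaces of bi-degree $s(r+1)$. The same number is a lower bound for subdivision surfaces \cite{PR}.

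Much less is known for volumes and in higher dimension. The algebraic framework of Mantzaflaris, Mourrain, Villamizar and Yuan \cite{MMVY} applies in every dimension, but takes the transition maps as given. Spaces of $C^1$ splines have been described on two-patch and on trilinear volumes in $\RR^3$ \cite{BJM,KV}, where the gluing comes from the ambient coordinates. Other constructions on hexahedral meshes lower the smoothness near irregularities \cite{STV}, use singular parametrizations \cite{Peters}, or need infinitely many pieces \cite{Dietz}. The general $C^r$ finite elements on triangulations of $\RR^n$ have degree $2^nr+1$ \cite{HLW}. What is new from dimension three on is that the irregularities are not isolated. They form a complex, and the fan of cells around one of its faces must in general change shape along that face.

In this paper we solve the existence problem in all dimensions and for all orders of smoothness, in the degree of ordinary B-splines. A closed cubical mesh carries an ample spline space exactly when it can be drawn smoothly on a manifold, and it then carries one of smoothness $G^r$ and degree $r+1$ for every $r$ (Corollary~\ref{cor:ample}). This follows from our main result, Theorem~\ref{thm:main}: on any given smooth layout, regular $G^r$ splines of degree $s(r+1)$ approximate the underlying manifold in $C^s$. So the degree known for surfaces is enough in every dimension and codimension. Theorem~\ref{thm:order} shows that regular $G^{k-1}$ splines of degree $k$ have the same order $k+1$ of uniform approximation as splines without any smoothness across the patches. To our knowledge, these results are new in every dimension $n\ge 3$, already for $r=1$.

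The method is to deform the manifold so that, near each face of the mesh, it is swept out by affine subspaces transversal to that face. The subspace and the fan of cells inside it both move along the face. We make them move in turns, on disjoint intervals of each coordinate. A tensor product quasi-interpolant respects products of functions of disjoint variables. It therefore preserves this structure exactly, and no smoothness equation has to be solved. Composition with polynomials is borrowed from \cite{Prautzsch,Reif}, and nested tubes around strata are a classical tool in topology \cite{Mather}.

In our construction the gluing data are chosen together with the approximation. This is why there is no conflict with the locking of maximally smooth splines for fixed gluing data \cite{CST}. We give no a priori bound on the number of knots in Theorem~\ref{thm:main}, and we do not claim that its degree is minimal for $s\ge2$.

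Section 2 defines meshes, splines and the quasi-interpolant. Section 3 introduces tubes and staircase functions. Section 4 constructs the normal form along the faces, and Section 5 adds the terms of higher order. The main theorems are proved in Section 6. Section 7 discusses hexahedral meshes, an obstruction in dimension four, and multi-patch domains.

\section{Splines on a cubical mesh}

\subsection{Meshes and realizations}

A \emph{mesh} $\cM$ of dimension $n$ is a finite connected complex made of copies of $[0,1]^n$, glued along faces by isometries, in which two cubes meet in a common face or not at all. We write $\cM_j$ for the set of faces of dimension $j$, and we give $\cM$ its path metric. The mesh is \emph{closed} if it is a topological manifold without boundary. A map on $\cM$ is \emph{piecewise $C^q$} if it is continuous, and $C^q$ on each closed cube. Smooth means $C^\infty$.

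\begin{definition}
Let $M\subset\RR^N$ be a smooth $n$-dimensional submanifold without boundary. A \emph{realization} of $\cM$ in $M$ is a piecewise $C^1$ bi-Lipschitz map $X:\cM\to M$. It is \emph{smooth} if it is piecewise smooth. A mesh that has a smooth realization is \emph{smoothable}.
\end{definition}

A realization need not be onto, so solids with boundary and corners are included. Since $\mathrm{Lip}(F)\le\sup|DF|$, a piecewise $C^1$ map whose differential is close enough to that of a realization is bi-Lipschitz. The required closeness depends only on the bi-Lipschitz constant.

A homeomorphism of $\cM$ onto a closed manifold $M$ that is a $C^1$ embedding on each cube is a realization. Indeed, its inverse is Lipschitz on finitely many closed sets covering $M$, hence along every geodesic. It follows that every closed connected smooth manifold is the image of a smooth realization. Take a smooth triangulation \cite{Whitehead}, with barycentric coordinates $x_v$, and cut each simplex into the cubes $\{x_v=\max_w x_w\}$, with coordinates $x_w/x_v$.

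\subsection{Geometric continuity}

We use one knot sequence $0=t_0<\dots<t_m=1$, symmetric under $t\mapsto1-t$, for all coordinates of all cubes. Let $\cR^r_k$ be the space of continuous functions on $\cM$ that are, on each cube, $C^r$ tensor product splines of degree $\le k$ in each variable.

\begin{definition}
Let $r\ge1$. A \emph{regular $G^r$ spline of degree $k$} is a bi-Lipschitz map $S:\cM\to\RR^N$ with components in $\cR^r_k$, such that every point of $\cM$ has a neighborhood whose image lies in an $n$-dimensional $C^r$ submanifold.
\end{definition}

If $\cM$ is closed, $S(\cM)$ is then itself a $C^r$ submanifold, by invariance of domain.

On a closed mesh, \emph{gluing data of order $r$} assign to each $(n-1)$-face a transition map. This is a $C^r$ diffeomorphism between neighborhoods of the face in the coordinate spaces of its two cubes, which extends the identification of the face. We denote by $\cS^r_k\subset\cR^r_k$ the space of functions whose jets of order $r$ along these faces correspond under the transition maps.

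\begin{definition}
The space $\cS^r_k$ is \emph{ample} if every point has a neighborhood on which some $n$ functions of $\cS^r_k$ define an injective map with invertible differential on each cube.
\end{definition}

For surfaces, this combines ampleness in the sense of \cite{MVV} with the requirement, also made there, that the sectors around a point do not overlap.

\subsection{Quasi-interpolation}

Assume that the lengths of adjacent knot intervals differ by a factor of at most $2$. For a point $x$ in a knot cell of a cube, let $J(x)$ be the box formed by the cells of that cube at most $k$ steps away in each direction.

\begin{lemma}\label{lm:Q}
For $k\ge2$ there is a linear operator $Q:C^0(\cM)\to\cR^{k-1}_k$ with the following properties, where $C=C(n,k)$.
\begin{enumerate}
\item On the cell of $x$, $QF$ depends only on $F|_{J(x)}$ and is bounded by $C\sup_{J(x)}|F|$. Polynomials of degree $\le k$ are reproduced.
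\item $|DQF(x)-A|\le C\sup_{J(x)}|DF-A|$ for every constant $A$ and piecewise $C^1$ function $F$.
\item For uniform knots and piecewise smooth $F$, $QF\to F$ in $C^{k-1}$ on each cube as $m\to\infty$.
\item If $F$ and $G$ depend on disjoint sets of variables on $J(x)$, then $Q(FG)(x)=QF(x)\,QG(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard construction \cite{LS}. In one variable, choose a knot interval in the support of each B-spline. Interpolate the function at $k+1$ equidistant points of this interval, ends included, and take the coefficient of that B-spline in the interpolating polynomial. Average the resulting operator with its mirror image. It is then symmetric and interpolates at $0$ and $1$, so its tensor powers on different cubes agree on common faces. They define $Q$, and (1) is clear.

The univariate operator reproduces constants, so by Markov's inequality the derivative of its output is locally bounded by that of its input. The factors acting on the other variables commute with this derivative. Applying this to $F$ minus a linear function gives (2). Point (3) follows from (1), Taylor's formula and Markov's inequality. Finally, $F\mapsto QF(x)$ is a tensor product of univariate functionals that send $1$ to $1$, which gives (4).
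\end{proof}

By locality, we may also apply $Q$ to functions defined only on $J(x)$.

\section{Tubes and staircases}

From now on we fix a smooth realization $X:\cM\to M\subset\RR^N$. We denote by $\iota$ the inclusion of $M$ and by $\pi$ the nearest point projection onto $M$. All constructions take place in a fixed compact neighborhood of $X(\cM)$, where $\pi$ is smooth.

We use a small number $h>0$ and \emph{scales} $\delta_0,\dots,\delta_{n-1}$ with
\begin{equation}\label{eq:scales}
0<\delta_0\le h,\qquad 0<\delta_j\le h\,\delta_{j-1}.
\end{equation}
\emph{Constants $C$, and those implied by $O(\cdot)$, depend neither on $h$ nor on the scales.} They may depend on $X$, $M$ and the orders of differentiation. We always assume that $h$ is small compared with these constants. For $t\in[0,1]$ we put
\[
\dd t=\min(t,1-t),\qquad \mu_j(t)=\max(\dd t,\delta_j).
\]

\subsection{Tubes}

Let $\sigma\in\cM_j$. On every cube containing $\sigma$, we write the coordinates as $(u,y)\in[0,1]^j\times[0,1]^{n-j}$, with $\sigma=\{y=0\}$. The \emph{tangential} coordinates $u$ are common to all these cubes, and the $y$ are the \emph{normal} coordinates. For $1<\lambda\le8$, the \emph{tube} around $\sigma$ is the open subset
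\[
T_\sigma(\lambda)=\{(u,y):\ \dd{u_i}>\delta_{j-1}/\lambda\ \text{ and }\ y_l<\lambda\delta_j\ \text{ for all } i,l\}
\]
of $\cM$. The first condition is empty for $j=0$ and the second for $j=n$. We set $\sigma(\lambda)=\sigma\cap T_\sigma(\lambda)$.

For $\lambda<\lambda'$, we fix a cutoff function
\[
\chi_\sigma^{\lambda,\lambda'}=\prod_i\psi\bigl(\dd{u_i}/\delta_{j-1}\bigr)\prod_l\phi(y_l/\delta_j),
\]
equal to $1$ on $T_\sigma(\lambda)$ and with compact support in $T_\sigma(\lambda')$. The smooth functions $\psi,\phi$ depend only on $\lambda,\lambda'$.

\begin{lemma}\label{lm:tubes}
\begin{enumerate}
\item For each $\lambda$, the tubes $T_\sigma(\lambda)$ cover $\cM$.
\item If $T_\tau(8)$ meets $T_\sigma(8)$ and $\dim\tau\le\dim\sigma$, then $\tau\subset\sigma$.
\item If $\tau\subsetneq\sigma$ and $(u,y)\in T_\sigma(8)$, then membership of $(u,y)$ in $T_\tau(\lambda)$, and the value of $\chi_\tau^{\lambda,\lambda'}$ there, depend only on $u$.
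\end{enumerate}
\end{lemma}

\begin{proof}
Order the coordinates of a point so that $\dd{x_1}\ge\dots\ge\dd{x_n}$. Let $j$ be the least index with $\dd{x_{j+1}}<\delta_j$, or $j=n$ if there is none. The point lies in the tube of a $j$-face, which proves (1). For (2), let $j=\dim\sigma$. At a common point, a tangential coordinate of $\tau$ satisfies $\dd{x_i}>\delta_{j-1}/8$, so by \eqref{eq:scales} it is not normal for $\sigma$. For (3), note that $y_l<8\delta_j<\delta_{\dim\tau}$.
\end{proof}

\subsection{Staircases}

Choose smooth, even, $1$-periodic functions $b_0,\dots,b_n\ge0$ with mean value $1$ and pairwise disjoint supports. Put $\ell(t)=h^{-1}\log\frac t{1-t}$. For each \emph{color} $c\in\{0,\dots,n\}$, define
\[
\theta_c(t)=\ell^{-1}\Bigl(\int_0^{\ell(t)}b_c\Bigr),\qquad A_c=\ell^{-1}(\operatorname{supp}b_c).
\]
The function $\theta_c$ is smooth on $(0,1)$ and locally constant outside $A_c$. Since $|\ell(\theta_c(t))-\ell(t)|\le1$, we have
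\begin{equation}\label{eq:theta}
|\theta_c(t)-t|\le2h\dd t,\qquad 0\le\theta_c'\le C.
\end{equation}
There is also a constant $\gamma=\gamma(n)\in(0,1]$ such that
\begin{equation}\label{eq:gap}
\text{an interval $I\ni t$ with $|I|\le\gamma h\dd t$ meets at most one $A_c$.}
\end{equation}

We set $\theta_c(0)=0$ and $\theta_c(1)=1$. As $\theta_c(1-t)=1-\theta_c(t)$, applying $\theta_c$ to all coordinates defines a map of $\cM$ to itself. Lemma~\ref{lm:tubes}(3) holds also for $\chi_\tau^{\lambda,\lambda'}\circ\theta_c$.

\begin{definition}
A function $F$ on a tube \emph{has colors in} a set $I$ if, for every tangential coordinate $u_i$, we have $\partial_{u_i}F=0$ wherever $u_i\notin\bigcup_{c\in I}A_c$.
\end{definition}

\section{A normal form along the faces}

\subsection{Straightening}

We first reparametrize the cubes so that the normal coordinate lines leave each face almost orthogonally. A function is \emph{$j$-tame} if on each cube
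\[
|\partial^\alpha F(x)|\le C_\alpha\prod_i\mu_j(x_i)^{-\alpha_i}\quad\text{for all }\alpha.
\]
This says that, around any point $x$, all derivatives of $F$ are uniformly bounded in the rescaled coordinates $(x_i'-x_i)/\mu_j(x_i)$. A $(j-1)$-tame function is $j$-tame.

\begin{lemma}\label{lm:V}
There is a smooth realization $V:\cM\to M$ with bi-Lipschitz constant at most $C$ such that:
\begin{enumerate}
\item $|V-X|\le C\delta_0$, and $DV$ is $(n-1)$-tame;
\item on every tube $T_\sigma(7)$, and for all $i,l$,
\begin{equation}\label{eq:orth}
\partial_uV(u,y)=\partial_uV(u,0)+O(h),\qquad
\partial_{u_i}V\cdot\partial_{y_l}V=O(h);
\end{equation}
\item for $\sigma\in\cM_j$, the vectors $\partial_{y_l}V$ along $\sigma(7)$ are orthogonal to $V(\sigma)$. These vectors and $V|_\sigma$ do not depend on $\delta_j,\dots,\delta_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct uniformly bi-Lipschitz maps $V_0=X,V_1,\dots,V_{n-1}=V$ such that $DV_j$ is $j$-tame and \eqref{eq:orth} holds for $V_j$ around the faces of dimension $\le j$.

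Let $j\ge1$ and $\sigma\in\cM_j$. Put $w_l(u)=\partial_{y_l}V_{j-1}(u,0)$, and let $P(u)$ be the orthogonal projection onto the range of $\partial_uV_{j-1}(u,0)$. Define $\beta_l(u)\in\RR^j$ by $\partial_uV_{j-1}(u,0)\beta_l=Pw_l$. With $\eta=\chi_\sigma^{7,8}$, set
\[
g(u,y)=(u-v(u,y),\,y),\qquad v=\eta\sum_ly_l\,\beta_l(u).
\]
These formulas agree on common faces, since $\beta_l$ depends only on the face spanned by $\sigma$ and the direction $y_l$. The tubes of the $j$-faces are disjoint. We let $g$ be the identity outside them and put $V_j=V_{j-1}\circ g$.

The functions $\beta_l$, $v/\delta_j$ and $Dv$ are $j$-tame. In particular, $\partial_uv=O(h)$, $\partial_yv=O(1)$ and $|v|\le C\delta_j\le Ch\dd{u_i}$. So $g$ is a diffeomorphism of each cube, with $Dg$ and $Dg^{-1}$ bounded. It also has bounded derivatives in the rescaled coordinates. Hence $V_j$ is uniformly bi-Lipschitz and $DV_j$ is $j$-tame.

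Since $|D^2V_{j-1}|\le C/\delta_{j-1}$, we have on $T_\sigma(8)$
\begin{align*}
\partial_uV_j(u,y)&=\partial_uV_{j-1}(u,0)+O(h),\\
\partial_{y_l}V_j(u,y)&=w_l-\sum_{l'}\partial_{y_l}(\eta\,y_{l'})\,Pw_{l'}+O(h),
\end{align*}
with bounded coefficients $\partial_{y_l}(\eta\,y_{l'})$. On $T_\sigma(7)$ the second line is $w_l-Pw_l+O(h)$, with no error term for $y=0$. This gives \eqref{eq:orth} for $\sigma$.

Now let $\tau\subsetneq\sigma$ and $(u,y)\in T_\tau(7)\cap T_\sigma(8)$. Then $(u,0)\in T_\tau(7)$. Let $e$ be the derivative of $V_{j-1}$ at $(u,0)$ in a tangential coordinate of $\tau$. By induction, $e\cdot Pw_l=e\cdot w_l=O(h)$. The two displayed formulas therefore show that \eqref{eq:orth} persists for $\tau$.

Finally, $g$ fixes the $j$-faces pointwise and is the identity near the faces of lower dimension. This gives (3).
\end{proof}

For $\sigma\in\cM_j$ with $j<n$, fix a cube containing $\sigma$. For $u\in\sigma(7)$, let $E_\sigma(u)$ be the $N\times(n-j)$ matrix obtained by Gram--Schmidt from the vectors $\partial_{y_l}V(u,0)$ of this cube. Its columns span the normal space of $V(\sigma)$ in $M$, and $|\partial_{u_i}E_\sigma|\le C/\dd{u_i}$. We put
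\[
\Pi_\sigma(u)=E_\sigma(\theta_ju)\,E_\sigma(\theta_{j+1}u)^{T}.
\]
The two factors have different colors. By \eqref{eq:theta}, on $\sigma(6)$,
\begin{equation}\label{eq:Pi}
\Pi_\sigma=E_\sigma E_\sigma^T+O(h),\qquad|\partial_u\Pi_\sigma|\le C/\delta_{j-1}.
\end{equation}

\subsection{Freezing and flattening}

Let $\chi_\sigma=\chi_\sigma^{4,5}$. Each $\chi_\sigma\circ\theta_c$ equals $1$ on $T_\sigma(3)$ and is supported in $T_\sigma(6)$. For a piecewise smooth map $F:\cM\to\RR^N$, write $Z(u,y)=F(u,y)-F(u,0)$ on the tube of $\sigma$. For $0\le j<n$, we define two operators by
\begin{align*}
\cF_jF&=F+(\chi_\sigma\circ\theta_n)\,\bigl(Z(\theta_nu,y)-Z(u,y)\bigr),\\
\cP_jF&=F+(\chi_\sigma\circ\theta_j)\,\bigl(\Pi_\sigma(u)-I\bigr)Z(u,y)
\end{align*}
on the tubes of the faces $\sigma\in\cM_j$. They leave $F$ unchanged elsewhere. The first one freezes the transversal slices outside the color $n$. The second one puts each slice into an affine subspace.

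\begin{lemma}\label{lm:small}
If $DF=DV+O(h)$, then the same holds for $\cF_jF$ and $\cP_jF$. Both differ from $F$ by $O(h\delta_j)$.
\end{lemma}

\begin{proof}
Both corrections have the form $(\chi_\sigma\circ\theta_c)R$ with $R(u,0)=0$. It is enough to prove that $DR=O(h)$ on $T_\sigma(6)$. Then $R=O(h\delta_j)$, while the differential of the cutoff is $O(1/\delta_j)$.

By \eqref{eq:orth}, $\partial_uZ=O(h)$ on $T_\sigma(7)$. Together with \eqref{eq:theta}, \eqref{eq:Pi} and $Z=O(\delta_j)$, this gives $\partial_uR=O(h)$ in both cases.

For $\cF_j$, we have $\partial_yR=\partial_yV(\theta_nu,y)-\partial_yV(u,y)+O(h)$, which is $O(h)$ by \eqref{eq:theta} and tameness. For $\cP_j$, the vector $\partial_{y_l}F(u,y)$ is within $O(h)$ of the tangent space of $M$ at $V(u,0)$. By \eqref{eq:orth}, it is within $O(h)$ of the range of $E_\sigma(u)$. So $\partial_yR=O(h)$ by \eqref{eq:Pi}.
\end{proof}

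\begin{lemma}\label{lm:frozen}
Let $\sigma\in\cM_j$, $u\in\sigma(3)$ and $u_i\notin A_{j+1}\cup\dots\cup A_n$. Say that $F$ is \emph{frozen} if $\partial_{u_i}F(u,y)$ does not depend on $y$ for $(u,y)\in T_\sigma(3)$. Then $\cF_jF$ is always frozen. If $F$ is frozen and $j'>j$, then so are $\cF_{j'}F$ and $\cP_{j'}F$.
\end{lemma}

\begin{proof}
On $T_\sigma(3)$ we have $\cF_jF=F(u,0)+Z(\theta_nu,y)$, and $\theta_n'(u_i)=0$. This proves the first claim.

For the second, let $x=(u,y)\in T_\sigma(3)$ lie in the tube of a $j'$-face $\sigma'$. By Lemma~\ref{lm:tubes}, $u_i$ is tangential for $\sigma'$, and the foot point of $x$ on $\sigma'$ lies in $T_\sigma(3)$ over the same $u$. As $F$ is frozen, the difference $Z'$ attached to $\sigma'$ satisfies $\partial_{u_i}Z'(x)=0$. All other terms of the two corrections involve $u_i$ only through staircases of colors $>j$, which are constant near $u_i$. So $\partial_{u_i}F(x)$ is unchanged.
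\end{proof}

\subsection{The normal form}

We freeze in increasing order of dimension, and then flatten in decreasing order:
\[
W=\cP_0\cP_1\cdots\cP_{n-1}\,\cF_{n-1}\cdots\cF_1\cF_0\,V,\qquad\Psi=\pi\circ W.
\]

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item We have $|W-X|\le C\delta_0$, and both $DW$ and $D\Psi$ equal $DV+O(h)$. Hence $W$ and $\Psi$ are bi-Lipschitz with constant at most $C$.
\item For $\sigma\in\cM_j$, on $T_\sigma(3)$,
\begin{equation}\label{eq:normal}
W(u,y)=W(u,0)+L_\sigma(u)\,Y_\sigma(u,y).
\end{equation}
Here $L_\sigma$ is a smooth $N\times(n-j)$ matrix with colors in $\{0,\dots,j\}$, and $Y_\sigma$ is a piecewise smooth map to $\RR^{n-j}$ with colors in $\{j+1,\dots,n\}$. Moreover, $Y_\sigma(u,0)=0$ and $|L_\sigma|,|\partial_yY_\sigma|\le C$.
\item The maps $W|_\sigma$ and $L_\sigma$ do not depend on $\delta_j,\dots,\delta_{n-1}$.
\end{enumerate}
\end{proposition}

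\begin{proof}
Point (1) follows from Lemmas~\ref{lm:V} and \ref{lm:small}. Points (2) and (3) are empty for $j=n$, so let $j<n$.

Let $F$ be the map to which $\cP_j$ is applied in the definition of $W$. Only operators of index $>j$ occur between $\cF_j$ and $\cP_j$. By Lemma~\ref{lm:frozen}, $Z=F(u,y)-F(u,0)$ has colors $>j$ on $T_\sigma(3)$. So does
\[
Y_\sigma=E_\sigma(\theta_{j+1}u)^TZ,
\]
and on this tube $\cP_jF=F(u,0)+E_\sigma(\theta_ju)Y_\sigma$.

Let $i<j$. By Lemma~\ref{lm:tubes}, the cutoffs, matrices and foot points used by $\cP_i$ depend on $T_\sigma(3)$ only on $u$. So $\cP_i$ multiplies the difference of the values at $(u,y)$ and $(u,0)$ by the bounded matrix
\[
G_i(u)=I+\sum_{\tau\in\cM_i}(\chi_\tau\circ\theta_i)(\Pi_\tau-I),
\]
which has colors in $\{i,i+1\}$. This proves (2), with
\[
L_\sigma=G_0\cdots G_{j-1}\,E_\sigma(\theta_ju).
\]

Operators of index $\ge j$ do not change the values on $\sigma$. For an operator of lower index, the output on $\sigma$ depends only on the input on $\sigma$. With Lemma~\ref{lm:V}(3), this gives (3).
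\end{proof}

Since $DW$ has rank $n$, the matrix $L_\sigma(u)$ is injective and $\partial_yY_\sigma(u,0)$ is invertible on each cube. In particular, the image of $Y_\sigma(u,\cdot)$ has interior points.

\subsection{Ruled functions}

\begin{definition}
A piecewise smooth function $\varphi$ on $\cM$ is \emph{ruled} if, on every tube $T_\sigma(3/2)$,
\[
\varphi=a(u)+b(u)\,Y_\sigma(u,y),
\]
where $a,b$ are smooth and $b$ has colors in $\{0,\dots,\dim\sigma\}$. The knots are \emph{fine} if, for all $x$ and $i$, the $i$th side of $J(x)$ has length at most $\frac12\gamma h\,\mu_{n-1}(x_i)$.
\end{definition}

The components of $W$ are ruled. The next lemma is the source of exact geometric continuity.

\begin{lemma}\label{lm:exact}
If the knots are fine and $\varphi$ is ruled, then on $T_\sigma(4/3)$,
\[
Q\varphi=Qa(u)+Qb(u)\,QY_\sigma(u,y).
\]
The splines $Qa$ and $Qb$ are the same for all cubes containing $\sigma$.
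\end{lemma}

\begin{proof}
For $x\in T_\sigma(4/3)$, the box $J(x)$ lies in $T_\sigma(3/2)$. By \eqref{eq:gap}, each of its tangential sides meets at most one set $A_c$. Since $b$ and $Y_\sigma$ have no color in common, they depend on disjoint sets of variables on $J(x)$. Now apply Lemma~\ref{lm:Q}(4).
\end{proof}

\section{Polynomials on the transversal slices}

The image of $W$ is flat across the faces, so it is close to $M$ only to first order. We now restore the derivatives up to a given order $s\ge1$.

Choose a smooth $\omega:[0,1]\to[0,1]$ with $\omega(1-t)=1-\omega(t)$, $\omega=0$ on $[0,4h]$, and $|\omega(t)-t|\le5h$. Let $\kappa=\omega\circ\theta_0$ act on all coordinates, and put
\[
H(x)=\tfrac1{s!}\,D^s\pi\bigl(X(\kappa x)\bigr).
\]
This is a piecewise smooth family of symmetric $s$-linear maps on $\RR^N$. We write $H[z]$ for $H(z,\dots,z)$. On every tube $T_\sigma(3)$, $H$ depends only on $u$ and has color $0$. For $u\in\sigma(3)$ and small $w\in\RR^{n-j}$, let
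\[
\Phi_\sigma(u,w)=\pi\bigl(W(u,0)+L_\sigma(u)w\bigr).
\]
Then $\Psi=\Phi_\sigma(u,Y_\sigma)$ on $T_\sigma(3)$. By Proposition~\ref{prop:W}, $D\Phi_\sigma(u,0)$ is an isomorphism onto the tangent space of $M$, and its inverse is bounded by $C$.

\begin{proposition}\label{prop:f}
The scales can be chosen so that there is a smooth map $f:M\to\RR^N$, with $f-\iota$ compactly supported and $\|f-\iota\|_{C^s}\le Ch$, which has the following property. For each face $\sigma$, there is a polynomial in $w$ with smooth coefficients,
\begin{equation}\label{eq:p}
p_\sigma(u,w)=H(u)[L_\sigma(u)w]+(\text{terms of degree $<s$ in $w$}),
\end{equation}
such that near every point $(u,Y_\sigma(u,y))$ with $(u,y)\in T_\sigma(2)$, the map $\Phi_\sigma$ is a local diffeomorphism and $f\circ\Phi_\sigma=p_\sigma$.
\end{proposition}

\begin{proof}
For $n$-faces there is no variable $w$, and we take $p_\sigma=f\circ\Psi$. Fix numbers $3>\lambda_0>\dots>\lambda_{n-1}>2$ and put $f_{-1}=\iota$. At step $j$ we choose a map $f_j$ with $\|f_j-\iota\|_{C^s}\le Ch$, the polynomials of the $j$-faces, and then $\delta_j$. We require that, \emph{whatever the later scales are}, $f_j$ has the stated property over the closure of $T_\tau(\lambda_j)$, for all $\tau$ of dimension $\le j$.

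\emph{The correction.} Let $\sigma\in\cM_j$. By Proposition~\ref{prop:W}(3), $\Phi_\sigma$ is already determined. Let $p_\sigma$ be the sum of $H[L_\sigma w]$ and the Taylor polynomial of degree $s-1$ in $w$ of $f_{j-1}\circ\Phi_\sigma$ at $w=0$. Put
\[
R_\sigma=p_\sigma-f_{j-1}\circ\Phi_\sigma,\qquad
\zeta(u,w)=\zeta_1(u)\,\zeta_2(w/\rho).
\]
Here $\zeta_1$ has compact support in $\sigma(3)$ and equals $1$ near the closure of $\sigma(\lambda_j)$, and $\zeta_2$ is a fixed cutoff equal to $1$ on the unit ball. Both take values in $[0,1]$. The map $\Phi_\sigma(\cdot,0)$ is a restriction of the injective map $\Psi$. So for small $\rho>0$, the maps $\Phi_\sigma$ embed neighborhoods of the supports of the $\zeta$, with disjoint images. We set
\[
f_j=f_{j-1}+\sum_{\sigma\in\cM_j}(\zeta R_\sigma)\circ\Phi_\sigma^{-1}.
\]

\emph{Its size.} The Taylor expansion of $R_\sigma$ in $w$ starts in degree $s$. The $w$-derivatives of $\Phi_\sigma$ are bounded by $C$, and $\|f_{j-1}-\iota\|_{C^s}\le Ch$. So the term of degree $s$ of $f_{j-1}\circ\Phi_\sigma$ is $\frac1{s!}D^s\pi(W(u,0))[L_\sigma w]$, up to coefficients $O(h)$. As $W-X\circ\kappa=O(h)$, the term of degree $s$ of $R_\sigma$ has coefficients $O(h)$.

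Let $\rho\to0$, with all earlier choices fixed. The pure $w$-derivatives of order $s$ of $\zeta R_\sigma$ are bounded by $Ch+o(1)$. All its other derivatives of order $\le s$ tend to $0$. In the chain rule, the derivatives of order $s$ are multiplied only by first derivatives of $\Phi_\sigma^{-1}$, which are bounded by $C+o(1)$. Hence $\|f_j-f_{j-1}\|_{C^s}\le Ch$ for small $\rho$.

\emph{The earlier faces.} Let $\tau\subsetneq\sigma$, let $u\in\sigma(3)$ lie in the closure of $T_\tau(\lambda_{j-1})$, and let $u'$ be its tangential coordinates for $\tau$. Comparing \eqref{eq:normal} for $\sigma$ and $\tau$ gives
\[
L_\sigma(u)Y_\sigma(u,y)=L_\tau(u')\bigl(Y_\tau(u,y)-Y_\tau(u,0)\bigr).
\]
The values of $Y_\sigma(u,\cdot)$ span $\RR^{n-j}$, so $L_\sigma=L_\tau B(u)$ for a smooth matrix $B$. Thus $\Phi_\sigma(u,w)=\Phi_\tau(u',Y_\tau(u,0)+Bw)$. By induction, for small $w$,
\[
f_{j-1}\circ\Phi_\sigma(u,w)=p_\tau\bigl(u',Y_\tau(u,0)+Bw\bigr).
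\]
This is a polynomial in $w$ with leading term $H(u')[L_\tau Bw]=H(u)[L_\sigma w]$. It therefore equals $p_\sigma$. By compactness, $\zeta R_\sigma$ vanishes for all these $u$ once $\rho$ is small.

So for every $\tau$ of dimension $<j$, the support of $f_j-f_{j-1}$ is within distance $C\rho$ of $\Psi(\cM\setminus T_\tau(\lambda_{j-1}))$. The bi-Lipschitz bound for $\Psi$ does not depend on the scales. For small $\rho$, this support therefore misses the image of the closure of $T_\tau(\lambda_j)$, whatever the later scales are. The property for $\tau$ is preserved.

\emph{The next scale.} Fix such a $\rho$. Since $|Y_\sigma|\le C\delta_j$, we can choose $\delta_j$ satisfying \eqref{eq:scales} and so small that $|Y_\sigma|<\rho$ on $T_\sigma(3)$. Then $\zeta=1$ near the required points, which gives the property for $\sigma$. We take $f=f_{n-1}$.
\end{proof}

\begin{lemma}\label{lm:poly}
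There are ruled functions $\varphi=(\varphi_1,\dots,\varphi_q)$ and a polynomial map $P:\RR^q\to\RR^N$ of total degree $\le s$ such that $f\circ\Psi=P(\varphi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} and \eqref{eq:p}, on $T_\sigma(2)$ the map $f\circ\Psi-H[W]$ is a polynomial of degree $<s$ in $Y_\sigma$, with coefficients depending on $u$. Since $L_\sigma$ is injective, it can be written as $\sum_{|\alpha|<s}c^\sigma_\alpha(u)W^\alpha$. The functions
\[
\xi_\sigma=\chi_\sigma^{3/2,2}\prod_{\dim\tau<\dim\sigma}\bigl(1-\chi_\tau^{3/2,2}\bigr)
\]
form a partition of unity, by Lemma~\ref{lm:tubes}(1) and (2). With $c_\alpha=\sum_\sigma\xi_\sigma c_\alpha^\sigma$, we get on all of $\cM$
\[
f\circ\Psi=H[W]+\sum_{|\alpha|<s}c_\alpha W^\alpha.
\]
On $T_\tau(3/2)$, the terms of $c_\alpha$ with $\dim\sigma>\dim\tau$ vanish, and the others depend only on the tangential coordinates of $\tau$. So $c_\alpha$ is ruled, with $b=0$. Since $H$ has color $0$, the product of a coefficient of $H$ and a component of $W$ is also ruled. Every term above is thus a product of at most $s$ ruled functions.
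\end{proof}

\section{$G^r$ splines on a general mesh}

\subsection{The approximation theorem}

\begin{theorem}\label{thm:main}
Let $X:\cM\to M\subset\RR^N$ be a smooth realization of a mesh of any dimension. Let $1\le s\le r$ and $\varepsilon>0$. For all sufficiently fine uniform knots, there is a regular $G^r$ spline $S:\cM\to\RR^N$ of degree $s(r+1)$ of the form
\[
S=F\circ\widetilde X,
\]
where $\widetilde X$ is a realization of $\cM$ in $M$ with $|\widetilde X-X|<\varepsilon$, and $F:M\to\RR^N$ is a $C^r$ map with $\|F-\iota\|_{C^s}<\varepsilon$.
\end{theorem}

\begin{proof}
Fix a small $h$, and take the scales, $f$, $P$ and $\varphi$ from Section 5. Let $Q$ be the quasi-interpolant of degree $r+1$ on $m$ uniform intervals. For large $m$ these knots are fine. We define
\[
S=P(Q\varphi_1,\dots,Q\varphi_q).
\]
Its components lie in $\cR^r_{s(r+1)}$. As $m\to\infty$, $S$ tends to $f\circ\Psi$ in $C^1$ on each cube. So $DS=DV+O(h)$ for large $m$, and $S$ is bi-Lipschitz.

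The map $\pi\circ f$ is a diffeomorphism of $M$, being a compactly supported $C^1$-small perturbation of the identity. Put $\varpi=(\pi\circ f)^{-1}\circ\pi$, so that $\varpi\circ f=\mathrm{id}$. Then $\widetilde X=\varpi\circ S$ tends to $\Psi$ in $C^1$ on each cube. For large $m$, it is a realization within $Ch$ of $X$.

On $T_\sigma(3/2)$, write $\varphi=a+bY_\sigma$. For fixed $u$, the polynomials $P(a+bw)$ and $p_\sigma(u,w)$ agree on the image of $Y_\sigma(u,\cdot)$, so they are equal. By Lemma~\ref{lm:exact}, on $T_\sigma(4/3)$,
\begin{equation}\label{eq:local}
S=\tilde p_\sigma(u,QY_\sigma),\qquad
\tilde p_\sigma(u,w)=P\bigl(Qa(u)+Qb(u)w\bigr).
\end{equation}
The map $\tilde p_\sigma$ is $C^r$, it is common to all cubes around $\sigma$, and it tends to $p_\sigma$ in $C^r$ on compact sets.

Let $x\in\cM$, and choose $\sigma$ with $x=(u,y)\in T_\sigma(4/3)$. On a small ball around $(u,Y_\sigma(x))$, the map $\varpi\circ\tilde p_\sigma$ tends in $C^r$ to the embedding $\Phi_\sigma$. So on a fixed neighborhood $U_x$ of $\Psi(x)$ in $M$, the map
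\[
F_x=\tilde p_\sigma\circ(\varpi\circ\tilde p_\sigma)^{-1}
\]
is defined for large $m$ and tends to $f$ in $C^r$. If $U_x$ is small and $m$ is large, every point of $\widetilde X^{-1}(U_x)$ is close to $x$, and its value of $(u,QY_\sigma)$ lies in the ball. By \eqref{eq:local}, $F_x\circ\widetilde X=S$ at these points.

Cover $\Psi(\cM)$ by finitely many sets $U_x$. With a partition of unity independent of $m$, combine the maps $F_x$, and the map $f$ outside a neighborhood of $\Psi(\cM)$. The result is a $C^r$ map $F$ with $F\circ\widetilde X=S$, which tends to $f$ in $C^r$. Hence $\|F-\iota\|_{C^s}\le Ch$ for large $m$. In particular, $F$ is an immersion and $S$ is a regular $G^r$ spline. It remains to take $Ch<\varepsilon$.
\end{proof}

\begin{remark}
For $s=1$, the degree $r+1$ cannot be lowered on any closed smoothable mesh. A function in $\cR^r_r$ is a single polynomial on each cube. By B\'ezout's theorem, a spline of degree $r$ has at most $(nr)^n$ transversal intersections per cube with an affine subspace of codimension $n$. On the other hand, we can add to $X$ coordinates that equal $\sin\nu x_1,x_2,\dots,x_n$ on a fixed open subset of a cube. Suitable level sets of these $n$ coordinates meet the new manifold transversally in arbitrarily many points as $\nu$ grows. Such points persist under $C^1$-small perturbations.
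\end{remark}

\subsection{The order of approximation}

\begin{theorem}\label{thm:order}
Let $X:\cM\to M$ be a smooth realization and $k\ge2$. There is a constant $K$ such that, for all large $m$, there is a regular $G^{k-1}$ spline $S$ of degree $k$, with at most $m$ knot intervals per coordinate, satisfying
\[
\sup_{\cM}|S-X|\le K\,m^{-(k+1)}.
\]
\end{theorem}

\begin{proof}
Fix a small $h$, and apply Proposition~\ref{prop:W} with $\delta_j=h^jm^{-(k+1)}$. For a small constant $\gamma'=\gamma'(n,k)$, consider the density
\[
\frac m2+\frac1{\gamma'h\,\mu_{n-1}(t)}
\]
on $[0,1]$. Its total mass is $m/2+O(h^{-1}\log(m/h))$. Divide $[0,1]$ into the least number of intervals of equal mass $\le1$. For large $m$ there are at most $m$ of them, and each has length $\le2/m$. Since $\mu_{n-1}$ is $1$-Lipschitz, adjacent lengths differ by a factor of at most $2$, and the knots are fine.

Put $S=QW$. By tameness, $DV$ varies by $O(h)$ on each box $J(x)$. Lemma~\ref{lm:Q}(2) then gives $DS=DV+O(h)$, so $S$ is bi-Lipschitz. By Lemma~\ref{lm:exact}, on $T_\sigma(4/3)$ the map $S$ is the composition of $(u,QY_\sigma)$ with the $C^{k-1}$ map
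\[
(u,w)\mapsto QW(u,0)+QL_\sigma(u)\,w.
\]
This map is an immersion at the points concerned, because $DS$ has rank $n$. So $S$ is a regular $G^{k-1}$ spline. Finally, by Lemma~\ref{lm:Q}(1) and Taylor's formula,
\[
|S-X|\le|Q(W-X)|+|QX-X|\le C\delta_0+Cm^{-(k+1)}.\qedhere
\]
\end{proof}

\subsection{Ample spline spaces}

\begin{corollary}\label{cor:ample}
For a closed mesh $\cM$ of any dimension, the following are equivalent:
\begin{enumerate}
\item $\cM$ is smoothable;
\item for every $r\ge1$, there are knots and gluing data of order $r$ for which $\cS^r_{r+1}$ is ample;
\item $\cS^1_k$ is ample for some degree $k$, some knots and some gluing data.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and take $S$ from Theorem~\ref{thm:main} with $s=1$. The restriction of $S$ to each cube extends to a parametrization of an open subset of the $C^r$ manifold $S(\cM)$. These parametrizations define gluing data for which the components of $S$ lie in $\cS^r_{r+1}$. This proves (2), which implies (3).

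Assume (3). The local maps in the definition of ampleness are charts, by invariance of domain. In such a chart, the differentials of a function of $\cS^1_k$ agree across each $(n-1)$-face. In a manifold, any two cubes through a point are joined by a chain of such faces through that point. So the differential is continuous and the function is $C^1$. The charts therefore form a $C^1$ atlas in which the cubes are embedded.

A closed $C^1$ manifold is $C^1$ diffeomorphic to a smooth submanifold $M$ of some $\RR^N$ \cite[Ch.~2]{Hirsch}, so we obtain a realization. Its tensor product Bernstein polynomials agree on common faces and converge to it in $C^1$ on each cube. Composing one of high degree with $\pi$ gives a smooth realization.
\end{proof}

One choice of gluing data can serve for a whole class of functions.

\begin{corollary}
Let $X$ be a smooth realization of $\cM$ onto a closed manifold $M$, and let $1\le s\le r$ and $\varepsilon>0$. There are knots and a realization $\widetilde X:\cM\to M$ such that the linear space
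\[
\{\varphi\in C^r(M):\ \varphi\circ\widetilde X\in\cR^r_{s(r+1)}\}
\]
approximates every function in the unit ball of $C^{s+1}(M)$ within $\varepsilon$ in the $C^s$ norm.
\end{corollary}

\begin{proof}
By Arzel\`a--Ascoli, this ball has a finite $\varepsilon/2$-net $g_1,\dots,g_q$ of smooth functions for the $C^s$ norm. Apply Theorem~\ref{thm:main} to the embedding $(\iota,g_1,\dots,g_q)$ of $M$, and take the last $q$ components of $F$.
\end{proof}

\section{Examples}

\subsection{Hexahedral meshes}

Up to dimension three, smoothability is automatic. The corresponding fact for triangulations goes back to Cairns \cite{Cairns2}. We include the argument for cubes.

\begin{proposition}
Every closed mesh of dimension $n\le3$ is smoothable. It therefore carries an ample space of $G^r$ splines of degree $r+1$, for every $r\ge1$.
\end{proposition}

\begin{proof}
We treat $n=3$; the lower dimensions use only part of the argument. The link of a vertex is a triangulated $2$-sphere. By Steinitz's theorem \cite[Lecture~4]{Ziegler}, it is the boundary complex of a convex polytope. The cones from an interior point over its faces give a chart at the vertex that is linear on each cube.

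Along an edge, after an affine change, the chart at either end has the form $(u+\beta(y),c(y))$. Here $\beta$ and $c$ are linear on each quadrant, and $c$ is a homeomorphism onto $\RR^2$. We may give $c$ the same orientation at both ends. Such pairs form a connected set, parametrized by the angles and lengths of the rays and the values of $\beta$ on them. Join the two pairs by a smooth path $(\beta_u,c_u)$ that is constant near its ends. Then $(u+\beta_u(y),c_u(y))$ is a chart on a thin neighborhood of the open edge, compatible with the vertex charts once these are shrunk.

Near the boundary of a square face, choose a transversal vector field that is smooth for the charts already defined. Extend it transversally along the open square, separately in each of the two cubes. The two flows give a chart around the open square, compatible with the previous charts after shrinking them. With the open cubes, we obtain a smooth atlas in which every cube is embedded. It remains to embed this manifold in some $\RR^N$.
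\end{proof}

Thus triquadratic patches give regular $G^1$ splines, and tricubic patches give regular $G^2$ splines, whatever the irregular edges and vertices are.

\subsection{A knotted link}

In dimension four the condition is restrictive, for a reason found by Cairns \cite{Cairns1}. There are triangulations of $S^3$ with a knotted cycle of three edges \cite{Lutz}. Suspend one of them and cut its simplices into cubes. This gives a mesh of $S^4$ with a vertex whose link is the given triangulation. The differential of a realization at this vertex would draw the link geodesically on the unit sphere of $\RR^4$. But a geodesic triangle lies in a great $2$-sphere, so it is unknotted. By Corollary~\ref{cor:ample}, this mesh has no ample spline space, for any degree, knots or gluing data.

\subsection{Multi-patch domains}

Let $X_0:\cM\to\RR^n$ be a smooth realization, that is, a regular multi-patch parametrization of a domain. Let $g$ be a smooth function on $\RR^n$. Theorem~\ref{thm:main}, applied to the graph of $g$, gives splines $(G,\varphi)$ of degree $s(r+1)$ on the same layout. The map $G$ is a regular parametrization of a nearby domain. The isogeometric function $\varphi\circ G^{-1}$ is $C^r$ and arbitrarily close to $g$ in $C^s$. For $r=s=1$, degree two in each variable is enough, in every dimension.

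\end{document}
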